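\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bv}{{\bf v}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf e}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bph}{\boldsymbol{\varphi}}
\newcommand{\bps}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}

\begin{document}

\title{Turbulent Scaling in a Local Three-Dimensional Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an equilibrium spin system on the cubic lattice, with
finite-range interactions, in which a divergence-free vector field scales
like a turbulent velocity. Its structure functions are proved to be
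multifractal, with explicit exponents, and its correlations have an
isotropic continuum limit. The couplings can be chosen to give $\zeta_3=1$
and a prescribed intermittency correction to $\zeta_2=2/3$.
\end{abstract}

\maketitle

In this note we show that an analogy between turbulence and field theory can
be realized in a solvable model. Eyink and Goldenfeld \cite{EG} compared
fully developed turbulence with a lattice field theory near its continuum
limit, and then set out three differences. A field theory usually has
finitely many relevant directions, its moments obey gap scaling, and its
fields become distributions in the limit. Turbulence is thought to have
infinitely many relevant directions, multifractal moments, and a velocity
that remains a function. We give a three-dimensional field theory, with
local interactions and positive weights, whose scaling is provably of the
turbulent kind.

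The scaling in question concerns the absolute structure functions
\be
S_p(\br)=\langle|\bu\cdot[\bv(\br)-\bv({\bf 0})]|^p\rangle
\asymp U^p(r/L)^{\zeta_p}. \label{Sp}
\ee
Here $\bu$ is a unit vector, $r=|\br|$, $L$ is the integral scale and $U$ is
a large-scale velocity. The sign $\asymp$ means that the ratio of the two
sides lies between positive constants independent of $L$, $\br$ and $\bu$.
As in \cite{EG}, we write $\zeta_2=2/3+\mu$. The log-normal theory of
Kolmogorov and Obukhov \cite{K62} then predicts
$\zeta_p=p/3-\mu p(p-3)/2$.

Our spins live on $\mathbb Z^3$, the lattice spacing being the unit of
length. The operators $\nabla$, div and curl are formed with forward
differences. For $L\ge1$ put $\cD=-\Delta+L^{-2}$ and $G=\cD^{-1}$. Take $N$
real scalars $\chi_b$, $N$ vectors $\bph_b$ and one more vector $\bB$, with
\be
H_0=\frac12\sum_x\Big[\sum_{b=1}^N(\chi_b\cD\chi_b+\bph_b\cdot\cD\bph_b)
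+|\cD\bB-\bJ|^2\Big],\qquad
\bJ=\frac{4\pi}{\sqrt N}\sum_{b=1}^N\chi_b\bph_b .
\ee
Let $H_0'$ be a second copy, in primed variables, and set
$X={\rm div}\,\bB$ and $Y={\rm div}\,\bB'$. With three further vectors
$\bps_1,\bps_2,\bA$ and two couplings $\gamma,\beta\ge0$, the Hamiltonian is
\be
H=H_0+H_0'+\frac12\sum_x\Big[\bps_1\cdot\cD\bps_1+\bps_2\cdot\cD\bps_2
+|\cD\bA-\bOm|^2\Big],\qquad
\bOm=e^{\gamma X}(\bps_1\cos\beta Y+\bps_2\sin\beta Y). \label{H}
\ee
Each term is an entire function of the spins at one site and its six
neighbours, and $L$ enters only through the mass term in $\cD$. The velocity
is the local field $\bv={\rm curl}\,\bA$, so that ${\rm div}\,\bv=0$ exactly.

In a periodic box, replace $\bB,\bB',\bA$ by $\bxi=\cD\bB-\bJ$,
$\bxi'=\cD\bB'-\bJ'$ and $\bxi''=\cD\bA-\bOm$. This change of variables is
triangular and has constant Jacobian. Under the weight $e^{-H}$ the $\bxi$'s
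are therefore unit white noises, the components of the $\chi$'s, $\bph$'s and
$\bps$'s are free fields of covariance $G$, and all are independent. With
$\bK=\nabla G$,
\be
X(x)=\sum_y\bK(x-y)\cdot(\bJ+\bxi)(y),\qquad
\bv(x)=\sum_y\bK(x-y)\times(\bOm+\bxi'')(y), \label{rep}
\ee
and $Y$ is an independent copy of $X$. At fixed $L$ the kernel $G$ decays
exponentially, while all moments of $\bJ$ and of $\ln(1+|\bOm|)$ are bounded
uniformly in the box. Hence the Gibbs measures converge as the box grows, and
(\ref{rep}) holds in the limit with almost surely convergent sums. All
averages below refer to this infinite-volume state. It is translation
invariant and ergodic, being a covariant function of white noises.

The exponents are expressed through a single function. For $\ell=0,1,2,\dots$
and real $\omega$, let
\[
g_\ell=\frac1{\omega^2+(\ell+\frac12)^2},\qquad
\lambda_\ell=g_\ell\,\frac{(\ell+1)g_{\ell+1}+\ell g_{\ell-1}}{2\ell+1},
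\qquad
w_n=\sum_\ell(2\ell+1)\int\frac{d\omega}{2\pi}\,\lambda_\ell^n ,
\]
and define
\be
\tau(q)=-\frac N2\sum_\ell(2\ell+1)\int\frac{d\omega}{2\pi}
\ln\Big(1-\frac{q^2\lambda_\ell}N\Big)
=\sum_{n\ge1}\frac{w_n\,q^{2n}}{2nN^{n-1}} . \label{tau}
\ee
One has $0<\lambda_\ell\le16/9$ and
$w_1=\frac12\sum_\ell[(\ell+\frac12)(\ell+\frac32)]^{-1}=1$. Thus $\tau$ is
analytic for $|q|<\frac34\sqrt N$ and equals $q^2/2+O(q^4/N)$. It is strictly
convex for real $q$ and nonpositive for imaginary $q$. Finally, put
\be
h=\tfrac12+\tau(\gamma)+\tau(i\beta),\qquad
\zeta_p=ph-\tau(p\gamma),\qquad
U=L^{1/2}\langle e^{\gamma X}\rangle\langle e^{i\beta Y}\rangle . \label{zeta}
\ee

\medskip\noindent
{\bf Theorem.} {\em There is an absolute constant $c_0>0$ with the following
property. Let $P\ge4$ be an even integer, and suppose that
\be
2P\max(\gamma,\beta)\le c_0\sqrt N,\qquad h<1,\qquad \zeta_P>0. \label{hyp}
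\ee

(a) The scaling law (\ref{Sp}) holds, with the exponents (\ref{zeta}), for
every real $p\in(0,P]$, every $\bu$, and all lattice vectors with
$1\le r\le L$. Also $U\asymp L^h\asymp\langle|\bv|^2\rangle^{1/2}$.

(b) As $L\to\infty$, all correlation functions of order at most $P$ of
$\bv([Lx])/U$ converge, at distinct and at coincident points
$x\in\mathbb R^3$. Here $[\,\cdot\,]$ is the nearest lattice site. The limits
are covariant under all translations and rotations.

(c) Let $0\le\mu<1/6$ and $\mu(P-3)<2/3$. For every sufficiently large $N$
there are $\gamma,\beta$ satisfying (\ref{hyp}) for which
\be
\zeta_2=\frac23+\mu,\qquad\zeta_3=1,\qquad
\zeta_p=\frac p3-\frac\mu2\,p(p-3)+O(1/N)\quad(0<p\le P).
\ee}

\noindent
For $\gamma>0$ the exponents are strictly concave, and they are not exactly
parabolic at any finite $N$. The hypotheses hold already for $N=1$ if
$\gamma$ and $\beta$ are small. For a realistic value $\mu=0.03$, part (c)
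allows $P=24$. The correspondences are as follows:

\vskip 0.2 truein
\begin{tabular}{l@{\qquad}l}
{\bf Turbulence} & {\bf Spin system (\ref{H})} \\
Kolmogorov scale & lattice spacing \\
integral scale & inverse mass $L$ \\
infinite Reynolds number & $L\to\infty$ at fixed $N,\gamma,\beta$ \\
velocity & ${\rm curl}\,\bA$ \\
logarithm of the cascade amplitude & $\gamma\,{\rm div}\,\bB$ \\
intermittency exponent $\mu$ & $\frac23\tau(3\gamma)-\tau(2\gamma)$ \\
\end{tabular}
\vskip 0.2 truein

\noindent
The link between multifractality and operators of negative dimension goes
back to Duplantier and Ludwig \cite{DL}. The example discussed in \cite{EG},
Wegner's $\sigma$-model \cite{W}, rests on an expansion about two dimensions.
Exact examples come from exponentials of logarithmically correlated Gaussian
fields \cite{GMC}, and Oz \cite{Oz} has proposed such a field as the basis of
a field theory of turbulence. Its action is local in even dimensions, but
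nonlocal in three \cite{KLO}. (The displacement of a smectic is a local
logarithmic field in three dimensions, but its scaling is anisotropic
\cite{Ca}.) Incompressible, isotropic, multifractal random fields were
constructed by Robert and Vargas \cite{RV} and developed in \cite{PGC}; there
the fractional-power kernels are part of the definition. Similarly, results
on anomalous scaling of passive scalars \cite{GK,AZ} start from a flow with
power-law correlations. We know of no earlier finite-range Hamiltonian in
three dimensions for which isotropic multifractal scaling of a local field
has been proved.

Several ingredients of (\ref{H}) are borrowed. The Biot--Savart form of the
velocity follows \cite{RV}, and the complex multiplier with independent
modulus and phase follows \cite{LRV}. The change of variables is of the
Parisi--Sourlas and Nicolai type \cite{PS}, and self-similar polynomials in
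Gaussian fields were studied by Dobrushin \cite{Do}. The observation that
makes them fit together is that in three dimensions a product of two free
fields has dimension one. A single inverse derivative, which a local
Hamiltonian can supply, turns it into the logarithmic field $X$.

We now give the proof. Write $|x|_*=\max(1,|x|)$, $G_0=1/(4\pi|x|)$ and
$\bK_0=-x/(4\pi|x|^3)$. We shall use the standard estimates
\begin{gather}
0<G(x)\le C|x|_*^{-1},\qquad
|\bK(x)|+|x|_*|\nabla\bK(x)|\le C|x|_*^{-2}e^{-c|x|/L}, \label{G1}\\
|G-G_0|+|x|\,|\bK-\bK_0|\le C(|x|^{-2}+L^{-1})\qquad(x\ne0), \label{G2}
\end{gather}
and the fact that $LG([Lx])$ and $L^2\bK([Lx])$ tend to $e^{-|x|}/(4\pi|x|)$
and its gradient for $x\neq0$. They follow from
$G=\int_0^\infty e^{-t/L^2}e^{t\Delta}dt$ and the local limit and difference
estimates for random walk \cite{LL}.

The first step concerns the loop sums
\be
W_n(x_1,\dots,x_{2n})=(4\pi)^{2n}\sum_{y_1,\dots,y_{2n}}
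\prod_{j=1}^n\bK(x_{2j-1}-y_{2j-1})\cdot\bK(x_{2j}-y_{2j})
\prod_{j=1}^{2n}G(y_j-y_{j+1}),
\ee
where indices are cyclic. Let $R=\max_{i,j}|x_i-x_j|_*$ and
$\ln_+=\max(\ln,0)$. We claim that
\be
|W_n-w_n\ln_+(L/R)|\le C^n \label{loop}
\ee
with an absolute constant $C$.

To prove this, regard lattice functions as constant on unit cubes, so that
sums become integrals. Call $f$ an {\em atom} of size $s$ about $x$ if it is
supported in $|y-x|\le s$ and $|f|\le s^{-2}$. Let $f_j$ be atoms of size
$s_j$ about $x_j$, and let $|G_j(y,y')|\le|y-y'|^{-1}$. The trace of a product
of two or more operators is at most the product of their Hilbert--Schmidt
norms. Therefore
\be
\int\prod_{j=1}^{2n}|f_j(y_j)G_j(y_j,y_{j+1})|\,dy_j
\le\prod_j\Big(\iint|f_j(y)f_{j+1}(y')|\,G_j(y,y')^2\Big)^{1/2}
\le C^n\Pi, \label{HS}
\ee
where
\[
\Pi=\prod_j\frac{\sqrt{s_js_{j+1}}}{s_j+s_{j+1}+|x_j-x_{j+1}|}.
\]
Each factor of $\Pi$ is at most the square root of the ratio of the smaller
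size to the larger. When the sizes are powers of two, it follows that
(i) $\Pi\le s_{\min}/s_{\max}$, and (ii) if one size is fixed, the sum of
$\sqrt\Pi$ over the others is at most $C^n$.

Expand the scalar products in $W_n$ into $3^n$ terms, and cut each factor
$\bK(x_j-y)$ into dyadic shells about $x_j$. By (\ref{G1}) the pieces are
atoms of sizes $s=1,2,4,\dots$, multiplied by $Ce^{-cs/L}$. By (ii), the terms
with some $s_j>L$ contribute $O(C^n)$. Next, some consecutive pair has
$|x_j-x_{j+1}|_*\ge R/2n$. So if $s_{\min}\le\sigma$, then
$\Pi\le\min(\sigma/s_{\max},\,2ns_{\max}/R)$. We use this bound for one factor
$\sqrt\Pi$, apply (ii) to the other, and sum over $s_{\max}$. This gives
\be
\sum_{s_{\min}\le\sigma}\Pi\le C^n(\sigma/R)^{1/4}. \label{small}
\ee
The terms with some $s_j\le8R$ are therefore also $O(C^n)$. If $L\le32R$,
then (\ref{loop}) follows.

Otherwise we are left with the integral over $R'<|y_j-x_j|\le L'$, where $R'$
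and $L'$ are the largest powers of two not exceeding $8R$ and $L$. Put
$x_1=0$. We make three replacements, each with error $O(C^n)$.

First, replace each truncated $\bK(x_j-y)$ in turn by $\bK_0(-y)$ restricted
to $R'<|y|\le L'$. By (\ref{G2}) the difference is a sum of atoms about $0$,
of sizes $R'\le s\le2L'$, with coefficients $C(R/s+s/L)$. These coefficients
have a bounded sum, and (ii) applies.

Second, replace each $G$ in turn by $G_0$. At distance $z=|y-y'|\le2L$ the
difference is at most $Cz^{-1}[z^{-1/4}+(z/L)^{1/4}]$. The corresponding
Hilbert--Schmidt norm in (\ref{HS}) gains a factor $t^{-1/4}+(t/L)^{1/4}$,
where $t$ is the larger of the two sizes. This too has a bounded sum over
dyadic $t\in[1,L]$.

Third, let $y_2,\dots,y_{2n}$ range over all of $\mathbb R^3$. By (i), the
added terms have $\Pi\le\max(R'/s_1,s_1/L')$. The square root of this bound
has a bounded sum over $s_1\in[R',L']$, and (ii) handles the other factor
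$\sqrt\Pi$.

The remaining integral is evaluated by setting $y=e^t\hat y$. The multipole
expansion gives $G_0(y-y')=e^{-(t+t')/2}\,\Gamma$, where $\Gamma$ is the
kernel of $(-\partial_t^2-\Delta_{S^2}+\frac14)^{-1}$ on $\mathbb R\times S^2$.
Also $4\pi\bK_0(-y)\,d^3y=\hat y\,e^t\,dt\,d\hat y$, so all powers of $e^t$
cancel. The integral is thus $\ln(L'/R')$ times the trace per unit length of
$(\sum_i\hat y_i\Gamma\hat y_i\Gamma)^n$. At frequency $\omega$ and angular
momentum $\ell$, the operator $\Gamma$ equals $g_\ell$. The operator
$\sum_i\hat y_i\Gamma\hat y_i$ has kernel $(\hat y\cdot\hat y')\Gamma$, and by
the recursion for Legendre polynomials it equals
$[(\ell+1)g_{\ell+1}+\ell g_{\ell-1}]/(2\ell+1)$. The trace per unit length is
therefore $w_n$, which proves (\ref{loop}).

The second step is a fusion rule for exponentials of $X$. For a finitely
supported $\rho$, let $X(\rho)=\sum\rho(x)X(x)$, $\|\rho\|=\sum|\rho(x)|$ and
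$\bK_\rho(y)=\sum_x\rho(x)\bK(x-y)$. Take $\rho$ real at first. Integrating
$e^{X(\rho)}$ over the $\bph_b$ and then the $\chi_b$ produces
$\det(1-T/N)^{-N/2}$, where
\[
T=16\pi^2\sum_iG^{1/2}K_{\rho,i}\,G\,K_{\rho,i}\,G^{1/2}\ge0,\qquad
{\rm tr}\,T^n=\sum_{x_1,\dots,x_{2n}}\rho(x_1)\cdots\rho(x_{2n})\,W_n .
\]
By (\ref{loop}), $\|T\|=\lim_n({\rm tr}\,T^n)^{1/n}\le C\|\rho\|^2$. We choose
$c_0$ so small that, for $\|\rho\|\le c_0\sqrt N$, the Gaussian integrals
converge and so does the series
\be
\ln\langle e^{X(\rho)}\rangle=\frac12\sum_y\bK_\rho\cdot\bK_\rho
+\sum_{n\ge1}\frac1{2nN^{n-1}}\sum_{x_1,\dots,x_{2n}}
\rho(x_1)\cdots\rho(x_{2n})\,W_n . \label{cum}
\ee
This identity extends by analyticity to complex $\rho$ in the same range. It
shows that the average is positive when $\rho$ is purely imaginary. The first
term is $O(\|\rho\|^2)$ by (\ref{G1}), and replacing $W_n$ by $w_n\ln_+(L/R)$
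costs another $O(\|\rho\|^2)$.

Given points $x_1,\dots,x_m$, join two of them when their distance is at most
$t$. Let $\cC_t$ be the resulting partition of the indices into connected
clusters. For complex charges $z_j$ write $z_I=\sum_{j\in I}z_j$. If
$\sum|z_j|\le c_0\sqrt N$, then
\be
\Big\langle\prod_{j=1}^me^{z_jX(x_j)}\Big\rangle
=\exp\Big[\int_1^L\sum_{I\in\cC_t}\tau(z_I)\frac{dt}t+O(1)\Big], \label{fus}
\ee
uniformly in $L$ and in the points. Indeed, a $2n$-tuple drawn from these
points lies in one cluster if $t\ge R$, and does not if $1\le t<R/m$. Hence
$\ln_+(L/R)$ equals, up to $\ln m$, the integral of $dt/t$ over the
$t\in[1,L]$ at which the tuple lies in one cluster. Summing over the tuples in
a cluster $I$ gives $z_I^{2n}$, and (\ref{tau}) gives (\ref{fus}). The case
$m=1$ shows that $U\asymp L^h$.

We also need a variant. Suppose that the points lie in a lattice ball $\Lambda$
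of radius $s\in[1,L]$, and let $X_\Lambda$ be the mean of $X$ over $\Lambda$.
If $\sum_{j=0}^m|z_j|\le c_0\sqrt N$, with $m=0$ allowed, then
\be
\Big\langle e^{z_0X_\Lambda}\prod_{j=1}^me^{z_jX(x_j)}\Big\rangle
=\Big(\frac Ls\Big)^{\tau(z_0+\dots+z_m)}
\exp\Big[\int_1^s\sum_{I\in\cC_t}\tau(z_I)\frac{dt}t+O(1)\Big]. \label{fus2}
\ee
To see this, note that every tuple in (\ref{cum}) now has $R\le2s$. Tuples
made only of the $x_j$ are treated as before. A tuple containing a point that
is averaged over $\Lambda$ has a bounded mean value of $\ln(2s/R)$, so it
contributes $\ln(L/s)+O(1)$.

The third step is the upper bound in (a). From here on, constants may depend
on $N,\gamma,\beta,P$ and $p$. By (\ref{hyp}) and concavity, $h>0$ and
$0<\zeta_p<p$ for $0<p\le P$. Put $M=e^{\gamma X+i\beta Y}$ and, for real $f$,
\[
Q(f)=\sum_{x,y}f(x)f(y)G(x-y)M(x)\overline{M(y)}=\|G^{1/2}(fM)\|_2^2 .
\]
By (\ref{rep}), conditionally on $X$ and $Y$, the increment in (\ref{Sp}) is a
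centered Gaussian variable with variance
\be
\sum_{i=1}^3Q(F_i)+\sum_y|\bF(y)|^2,\qquad
\bF(y)=\bu\times[\bK(\br-y)-\bK(-y)]. \label{var}
\ee
The last sum is bounded, whereas
$L^{ph}(r/L)^{\zeta_p}=r^{ph}(L/r)^{\tau(p\gamma)}\ge1$. So it suffices to
estimate $\langle Q(F_i)^{p/2}\rangle$.

Let $f$ be an atom supported in a ball $\Lambda$ of radius $s\in[1,L]$. We
claim that, for $2n\le P$ and $0<p\le P$,
\be
\langle e^{(p-2n)\gamma X_\Lambda}\,Q(f)^n\rangle
\le Cs^{2nh}(L/s)^{\tau(p\gamma)}. \label{mom}
\ee
Expand the left side as a sum over $x_1,\dots,x_{2n}\in\Lambda$, and apply
(\ref{fus2}) to $X$ and to $Y$, as (\ref{hyp}) permits. The total charges are
$p\gamma$ and $0$, which gives the factor $(L/s)^{\tau(p\gamma)}$. The product
$\prod_jG(x_{2j-1}-x_{2j})$ is at most $C\exp(-\int_1^s\nu_t\,dt/t)$, where
$\nu_t$ counts the pairs with $|x_{2j-1}-x_{2j}|>t$. This number is at least
half the number of one-point clusters in $\cC_t$.

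Now collect the integrands at scale $t$. A one-point cluster contributes at
most $\tau(\gamma)+\tau(i\beta)-\frac12=h-1$. Since $\tau\le0$ on the
imaginary axis and $\zeta_k>0$, a cluster of $k\ge2$ points contributes at most
\[
\tau(k\gamma)\le kh\le k(h-1)+2(k-1).
\]
The sum of $k-1$ over the clusters is the number of edges of length at most
$t$ in a minimal spanning tree ${\cal T}$ of the points. Consequently
\be
\prod_{j=1}^nG(x_{2j-1}-x_{2j})\,
\Big\langle e^{(p-2n)\gamma X_\Lambda}
\prod_{j=1}^nM(x_{2j-1})\overline{M(x_{2j})}\Big\rangle
\le C\Big(\frac Ls\Big)^{\tau(p\gamma)}s^{2n(h-1)}
\prod_{ij\in{\cal T}}\Big(1+\frac s{|x_i-x_j|_*}\Big)^2. \label{tree}
\ee
For any fixed tree, summing over its leaves one at a time shows that the last
product has sum at most $Cs^{6n}$ over $\Lambda^{2n}$. There are finitely many
trees, and the factors of $f$ supply $s^{-4n}$. This proves (\ref{mom}).
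H\"older's inequality between the cases $2n=P$ and $n=0$ removes the weight:
\be
\langle Q(f)^{p/2}\rangle\le
\langle e^{(p-P)\gamma X_\Lambda}Q(f)^{P/2}\rangle^{p/P}
\langle e^{p\gamma X_\Lambda}\rangle^{1-p/P}
\le CU^p(s/L)^{\zeta_p}. \label{atom}
\ee

By (\ref{G1}), $F_i$ is a sum of atoms about ${\bf 0}$ and $\br$, a bounded
number for each dyadic size $s$, with coefficients $C\min(1,r/s)e^{-cs/L}$. An
atom of size $s>L$ is a sum of $C(s/L)^3$ atoms of size $L$, and the
exponential absorbs this number. Since $\sqrt Q$ is subadditive, for $p\ge1$
we obtain
\[
\langle Q(F_i)^{p/2}\rangle^{1/p}
\le CU\sum_s\min(1,r/s)\,(s/L)^{\zeta_p/p}\le CU(r/L)^{\zeta_p/p},
\]
because $0<\zeta_p/p<1$. For $p<1$ one adds $p$th powers instead. The same
decomposition of $\bK$ itself gives $\langle|\bv|^p\rangle\le CU^p$.

The fourth step is the lower bound. We first find a component $F_i$ and a
function $\phi(y)=\max(0,1-|y-y_0|/s)$, with $s\asymp r$ and $1\le s\le L$,
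such that $F_i$ has one sign and $|F_i|\asymp r^{-2}$ wherever $\phi\ne0$.

For large $r$, choose a unit vector $\bu'\perp\bu$, and take
$y_0=[\delta r\bu']$ and $s=\delta r/100$. On this ball, by (\ref{G1}) and
(\ref{G2}), $\bF$ equals $\bu\times y/(4\pi|y|^3)$ up to a relative error
$C(\delta+1/(\delta r))$. This suffices if $\delta$ is a small constant and
$r$ exceeds some $r_0$. For $r\le r_0$, observe that $\cD\bF$ does not depend
on $L$. It is the difference between a nonzero finitely supported function
and a translate of it, and so is not zero. By compactness in $\bu$ we get
$\sup|\bF|\ge\frac1{13}\sup|\cD\bF|\ge c$. We then take $s=1$ and a site $y_0$
at which the supremum is attained.

Let $\Lambda$ be the ball of radius $s$ about $y_0$, and put
\[
Z=\frac{|\sum_y\phi F_iM|}{(\sum_y\phi\,\cD\phi)^{1/2}},
\qquad\text{where}\quad\sum_y\phi\,\cD\phi\le Cs .
\]
By the Schwarz inequality, $Z^2\le Q(f)$ for every $f$ that agrees with $F_i$
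where $\phi\ne0$. In particular $Z^2\le Q(F_i)$, and also $Z^2\le CQ(f)$ for an
atom $f$ on $\Lambda$. Let $\langle\cdot\rangle'$ be the normalized average
with weight $e^{p\gamma X_\Lambda}$, and let $Z'=Zs^{-h}e^{-\gamma X_\Lambda}$.
Then (\ref{mom}) with $n=2$ gives $\langle Z'^4\rangle'\le C$.

Every term in the double sum for $\langle Z'^2\rangle'$ is nonnegative, by
the remark after (\ref{cum}). Moreover, by (\ref{fus2}),
\[
\langle e^{(p-2)\gamma X_\Lambda}M(x)\overline{M(y)}\rangle
\asymp(L/s)^{\tau(p\gamma)}s^{2h-1}\qquad\text{if }|x-y|_*\asymp s .
\]
There are at least $cs^6$ such pairs with $\phi(x),\phi(y)\ge\frac12$. Hence
$\langle Z'^2\rangle'\ge c\,s^{-2h}\,s^{-1}\,s^6\,s^{-4}\,s^{2h-1}=c$. By the
Paley--Zygmund inequality, $Z'$ exceeds a positive constant with weighted
probability bounded below. It follows that $\langle Z'^p\rangle'\ge c$, that is,
\[
\langle Q(F_i)^{p/2}\rangle\ge\langle Z^p\rangle
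\ge cs^{ph}(L/s)^{\tau(p\gamma)}\asymp U^p(r/L)^{\zeta_p}.
\]
Taking $p=2$ and $r\asymp L$ also gives $\langle|\bv|^2\rangle\ge cU^2$. This
completes the proof of (a).

For (b), consider first $W_n([Lx_1],\dots,[Lx_{2n}])$ with the $x_j$ not all
equal, so that $R\asymp L$. By (\ref{small}) and the exponential decay of
$\bK$, the region where some $|y_j/L-x_j|$ lies outside $[\delta,1/\delta]$
makes a contribution that vanishes with $\delta$, uniformly for large $L$. On
the complement, dominated convergence applies by (\ref{HS}). So $W_n$ tends to
the continuum loop integral with propagator $e^{-|x|}/(4\pi|x|)$, which is
Euclidean invariant. Now apply (\ref{cum}) to
\be
\Big\langle\prod_je^{z_jX([Lx_j])}\Big\rangle\Big/\prod_j\langle e^{z_jX}\rangle
\label{ratio}
\ee
at distinct points. The terms involving only one point cancel. The cross terms
in $\sum\bK_\rho\cdot\bK_\rho$ are $O(1/L)$, and the series converges uniformly
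in $L$ by (\ref{loop}). Thus (\ref{ratio}) has a Euclidean invariant limit.

In the formula (\ref{rep}) for $\bv/U$, the term with $\bxi''$ vanishes in the
limit, since $U\to\infty$. By (\ref{atom}), the part with $|x-y|/L$ outside
$[\delta,1/\delta]$ has $P$th moment $O(\delta^{\zeta_P})$. In the rest,
average over $\bps_1,\bps_2$ by Wick's theorem. Correlations of odd order
vanish. One of order $2n$ becomes an integral over a bounded set, whose
integrand is built from $L^2\bK$, $LG$ and ratios (\ref{ratio}) for $X$ and
$Y$. This integrand converges almost everywhere to a covariant limit. The
argument for (\ref{tree}), with $p=2n$, $s=L$ and (\ref{fus}) in place of
(\ref{fus2}), bounds it by the locally integrable function
$C\sum_{\cal T}\prod_{ij\in{\cal T}}(1+|y_i-y_j|^{-1})^2$. Letting $L\to\infty$
and then $\delta\to0$ proves (b).

For (c), the conditions $\zeta_2=\frac23+\mu$ and $\zeta_3=1$ read
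\[
\tfrac23\tau(3\gamma)-\tau(2\gamma)=\mu,\qquad
\tau(i\beta)=\tfrac13\tau(3\gamma)-\tau(\gamma)-\tfrac16 .
\]
Since $\tau(q)=q^2/2+O(1/N)$ for bounded $q$, the intermediate value theorem
gives solutions with $\gamma^2=\mu+O(1/N)$ and
$\beta^2=\frac13-2\mu+O(1/N)$. Then $h=\frac13+\frac32\mu+O(1/N)$, which gives
the stated form of $\zeta_p$. The three conditions (\ref{hyp}) hold for large
$N$, the last because $\mu(P-3)<2/3$. The theorem is proved.

We can now return to the three differences of \cite{EG}. The first concerns
the number of relevant directions. By (\ref{fus}),
$\langle e^{qX}\rangle\asymp L^{\tau(q)}$, and for $1\le r\le L$
\be
\langle e^{qX({\bf 0})}e^{q'X(\br)}\rangle
\asymp r^{\tau(q)+\tau(q')-\tau(q+q')}\,\langle e^{(q+q')X}\rangle , \label{ope}
\ee
for real charges with $|q|+|q'|\le c_0\sqrt N$. The theory thus contains a
continuum of local operators with negative dimensions $-\tau(q)$, which fuse
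additively. This is the mechanism that Eyink and Goldenfeld proposed, and by
their counting each of these operators is a relevant direction. We have not
proved that adding them to $H$ leaves the short-distance behavior unchanged.

The second difference, gap scaling, is removed by (a). At $r=1$, part (a) also
gives the moments of the velocity gradient:
\[
\langle|\nabla\bv|^p\rangle\asymp(U/L)^p\,L^{p-\zeta_p},\qquad
\frac{\langle|\nabla\bv|^p\rangle}{\langle|\nabla\bv|^2\rangle^{p/2}}
\asymp L^{\tau(p\gamma)-\frac p2\tau(2\gamma)} .
\]
The generalized flatnesses therefore diverge as powers of the scale ratio when
$\gamma>0$ and $p>2$.

The third difference is removed by (b). In units of its own r.m.s.\ value the
velocity has nontrivial limiting correlations, which are finite at coincident
points. Its gradients, in contrast, need a different renormalization at each
order.

What the model gives up is reflection positivity, and this cannot be avoided.
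In an isotropic reflection positive theory in three dimensions, the
K\"all\'en--Lehmann representation writes the two-point function of a real
scalar as a constant plus $\int e^{-mr}r^{-1}d\varrho(m)$, with
$\varrho\ge0$. Such a function cannot diverge more slowly than $1/r$. But the
continuum limit of (\ref{ope}) does so for small $q=q'$, as would any cascade
with weak intermittency. It is thus reflection positivity, and not locality,
that keeps this kind of scaling out of the familiar three-dimensional field
theories.

Some limitations should be stated. The Hamiltonian is finely tuned, and
$\zeta_3=1$ is obtained by a choice of couplings, for absolute moments. The
measure is symmetric under $\bv\to-\bv$, so it has no skewness and no
four-fifths law. For a given $N$ the theorem covers a bounded range of orders.
The cutoff is a single lattice spacing, with no hierarchy of dissipation
lengths. Nothing here is a statement about the Navier--Stokes equations. The
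result shows that incompressibility, isotropy and multifractal exponents of
the observed size do not suffice to distinguish a turbulent velocity from a
local field in thermal equilibrium.

\end{document}
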